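\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb S}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[The fundamental gap of spherical triangles and simplices]{A Sharp Lower Bound for the Dirichlet Fundamental Gap of Spherical Triangles and Non-obtuse Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every geodesic triangle of diameter at most $\pi/2$ in the unit sphere has Dirichlet fundamental gap at least $18$, with equality only for the octant. The octant was previously known to be a local minimizer. The result follows from the stronger inequality $\lambda_2-\lambda_1\ge 4+2\sqrt{1+4\lambda_1}$, which is an equality exactly for birectangular triangles. In every dimension we obtain the corresponding sharp bounds, with rigidity, for simplices whose dihedral angles are at most $\pi/2$. The proofs use no numerical computation.
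\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let $\Omega$ be a bounded connected Lipschitz domain with nonempty boundary in a Riemannian manifold. The Dirichlet problem
\[
\begin{cases}
\Delta u+\lambda u=0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega
\end{cases}
\]
has eigenvalues $0<\lambda_1<\lambda_2\le\lambda_3\le\cdots$, and the \emph{fundamental gap} of $\Omega$ is
\[
\Gamma(\Omega)=\lambda_2-\lambda_1 .
\]
Each eigenvalue is monotone under inclusion of domains, but their difference is not. A lower bound for $\Gamma$ amounts to a Poincar\'e inequality whose weight is the square of the first eigenfunction, and this weight is almost never explicit.

For convex domains of diameter $D$ in $\RR^n$, Andrews and Clutterbuck \cite{AC} proved the optimal estimate $\Gamma\ge3\pi^2/D^2$. Dai, He, Seto, Wang and Wei \cite{SWW,HW,DSW} established the same bound in the unit sphere $\Sph^n$. Spherical bounds that grow with $\lambda_1$ are given in \cite{Wang,KNTW}.

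For triangles the constant is larger. Lu and Rowlett \cite{LR} showed, with computer assistance, that the equilateral triangle uniquely minimizes the gap among Euclidean triangles of given diameter. They also posed the corresponding problem for simplices. Seto, Wei and Zhu \cite{SWZ} took up the question on $\Sph^2$ at diameter $\pi/2$. There the equilateral triangle is the octant, whose gap is $30-12=18$, while $3\pi^2/D^2=12$. They proved that the octant is a strict \emph{local} minimizer, and the global question remained open.

The Neumann version was recently solved by Seto, Wei and Xia \cite{SWX}, who found the sharp diameter bound for triangles in two-dimensional space forms. For spherical triangles of diameter at most $\pi/2$ it says that the first nonzero Neumann eigenvalue is at least $6$. Equality holds exactly for the \emph{birectangular} triangles, those with two right angles. In the Neumann problem the weight is constant, which allows a comparison with explicit radial eigenfunctions.

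In this paper we settle the Dirichlet problem.

\begin{theorem}\label{thm:triangle}
Let $T\subset\Sph^2$ be a nondegenerate geodesic triangle with $\diam(T)\le\pi/2$, and let $\theta$ be its smallest angle. Then
\begin{equation}\label{eq:triangle}
\Gamma(T)\ \ge\ 4+2\sqrt{1+4\lambda_1(T)}\ \ge\ \frac{4\pi}{\theta}+10\ \ge\ 18 .
\end{equation}
\begin{enumerate}
\item Each of the first two inequalities is an equality if and only if $T$ is birectangular.
\item $\Gamma(T)=18$ if and only if $T$ is an octant.
\end{enumerate}
\end{theorem}

Thus the theorem finds the minimal gap in this class for every prescribed value of $\lambda_1$, and for every prescribed smallest angle. For $\theta=\pi/2-t$ it gives $\Gamma\ge18+16t/\pi$, with the coefficient $16/\pi$ that appears in the local expansion of \cite{SWZ}.

The argument works in all dimensions. Call a spherical simplex \emph{non-obtuse} if all its dihedral angles are at most $\pi/2$. Such a simplex has diameter at most $\pi/2$ (Lemma \ref{lem:contain}). An \emph{orthant} is a simplex all of whose dihedral angles equal $\pi/2$.

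\begin{theorem}\label{thm:simplex}
Let $T\subset\Sph^n$, $n\ge2$, be a non-obtuse simplex with smallest dihedral angle $\theta$. Then
\begin{equation}\label{eq:simplex}
\Gamma(T)\ \ge\ 4+2\sqrt{(n-1)^2+4\lambda_1(T)}\ \ge\ \frac{4\pi}{\theta}+6n-2\ \ge\ 6(n+1).
\end{equation}
\begin{enumerate}
\item The first inequality is an equality if and only if the facets of $T$ can be divided into two nonempty, mutually perpendicular families.
\item $\Gamma(T)=6(n+1)$ if and only if $T$ is an orthant.
\end{enumerate}
\end{theorem}

In neither theorem can $\pi/2$ be replaced by a larger number; see \S\ref{sec:sharp}. The theorems also identify the minimizer for an interval of diameters.

\begin{corollary}\label{cor:near}
For each $n\ge2$ there is $D_n<\pi/2$ such that, for $D_n\le D\le\pi/2$, the regular simplex of diameter $D$ is the unique minimizer of $\Gamma$, up to isometry, among non-obtuse simplices in $\Sph^n$ of diameter at most $D$. For $n=2$ it is the unique minimizer among all triangles of diameter at most $D$.
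\end{corollary}

Both theorems come from a statement about cones. Let
\begin{equation}\label{eq:cone}
\cC=\{x\in\RR^{n+1}:\ \nu_i\cdot x>0,\ 1\le i\le m\}\neq\varnothing,\qquad T=\cC\cap\Sph^n,
\end{equation}
where the $\nu_i$ are the inner unit normals of the facets of $\cC$. Define $\alpha_j>0$ by
\[
\lambda_j(T)=\alpha_j(\alpha_j+n-1).
\]
These are the positive degrees of the homogeneous harmonic functions in $\cC$ that vanish on $\partial\cC$. We say that a basis $e_1,\dots,e_{n+1}$ of $\RR^{n+1}$, with dual basis $e^1,\dots,e^{n+1}$, is \emph{adapted} to $\cC$ if
\begin{align}
e_a\cdot x&>0&&\text{for all $a$ and all $x\in\cC$},\label{eq:A1}\\
(e^a\cdot\nu_i)(e_b\cdot\nu_i)&\le0&&\text{for all $a\ne b$ and all $i$}.\label{eq:A2}
\end{align}

\begin{theorem}\label{thm:cone}
If $\cC$ has an adapted basis, then
\[
\alpha_2-\alpha_1\ge2 .
\]
Equality holds if and only if $\cC$ is the orthogonal product of two cones of positive dimension.
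\end{theorem}

Convexity alone cannot give this, because a convex lune has $\alpha_2-\alpha_1=1$ \cite[Proposition 1.1]{SWZ}. For a non-obtuse simplex the facet normals form an adapted basis. For an obtuse triangle we use the two acute vertices and the orthocenter.

As in Singer--Wong--Yau--Yau \cite{SWYY}, we differentiate the equation for the quotient of the first two eigenfunctions, but we do so in the cone. The gradient of the quotient solves an elliptic system whose potential is a multiple of $\nabla^2\log U$, where $U$ is the positive harmonic function of degree $\alpha_1$. The position vector $x$ solves the same system. In place of log-concavity, we show that the off-diagonal entries of $\nabla^2\log U$ in an adapted basis are nonnegative. Kato's inequality \cite{Kato72} and Green's identity then compare the degrees of the two solutions.

Several steps have precedents. In an orthonormal basis our sign condition is multivariate total positivity \cite{KR}. We obtain it from the heat flow, as Brascamp and Lieb \cite{BL} obtained log-concavity, using a maximum principle for systems of the type in \cite{Ham}. Cones of directions that are preserved at the boundary were used for Neumann eigenfunctions in \cite{BB,AB}. Green's identity against an explicit solution is also the main step in \cite{SWX}.

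\begin{remark}
The Neumann estimate of \cite{SWX} was motivated in part by boundary regularity in polyhedra with non-obtuse dihedral angles \cite{EL}. The Dirichlet exponents have a probabilistic meaning as well. A nondegenerate Brownian motion in an orthant with nonpositively correlated coordinates is a linear image of standard Brownian motion in a non-obtuse cone. Its survival probability has an expansion in the powers $t^{-\alpha_j/2-k}$, $k=0,1,\dots$ \cite{DeB,BS}. By Theorem \ref{thm:cone}, none of these lies strictly between $t^{-\alpha_1/2}$ and $t^{-\alpha_1/2-1}$.
\end{remark}

\begin{remark}
Two questions are not answered here. We do not prove that the equilateral triangle is the minimizer for every fixed diameter $D<\pi/2$. For $n\ge3$, we do not know whether $\Gamma\ge6(n+1)$ holds for all simplices of diameter at most $\pi/2$.
\end{remark}

\subsection*{Organization of the paper}
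In \S\ref{sec:prelim} we construct adapted bases and prove a boundary estimate. The sign of the Hessian is established in \S\ref{sec:hessian}. In \S\ref{sec:gap} we prove Theorem \ref{thm:cone}, deduce Theorems \ref{thm:triangle} and \ref{thm:simplex}, and discuss sharpness. Corollary \ref{cor:near} is proved in \S\ref{sec:near}.

\section{Notation and preliminary facts}\label{sec:prelim}
Throughout, $N=n+1$, and $\cC$ and $T$ are as in \eqref{eq:cone}. The set $T$ is a simplex when the $\nu_i$ form a basis of $\RR^N$. Its dihedral angles are then given by $\cos\theta_{ij}=-\nu_i\cdot\nu_j$.

Let $u_1>0$ and $u_2$ be real eigenfunctions of $T$ for $\lambda_1$ and $\lambda_2$, and put
\[
U(x)=|x|^{\alpha_1}u_1(x/|x|),\qquad V(x)=|x|^{\alpha_2}u_2(x/|x|),\qquad w=\frac VU,\qquad W=-\nabla^2\log U .
\]
The functions $U$ and $V$ are harmonic in $\cC$, continuous on $\overline{\cC}$, and zero on $\partial\cC$.

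Given a basis $(e_a)$, a vector $Y$ and a matrix $H$, we write
\[
Y^a=e^a\cdot Y,\qquad Y_a=e_a\cdot Y,\qquad H^a_b=e^a\cdot He_b .
\]
Then $(HY)^a=\sum_bH^a_bY^b$, $(H^2)^a_b=\sum_cH^a_cH^c_b$, and $x\cdot Y=\sum_ax_aY^a$. Condition \eqref{eq:A2} says that $(\nu_i\otimes\nu_i)^a_b\le0$ for $a\ne b$. It is unchanged if $\nu_i$ is multiplied by a nonzero number.

\subsection{The geometry of triangles and simplices}

\begin{lemma}\label{lem:adapted}
Let $T$ be a non-obtuse simplex in $\Sph^n$, or a triangle in $\Sph^2$ with $\diam(T)\le\pi/2$. Then $\cC$ has an adapted basis.
\end{lemma}

\begin{proof}
If $T$ is non-obtuse, take $e_a=\nu_a$. Then \eqref{eq:A1} is the definition of $\cC$, and for $a\neq b$,
\[
(e^a\cdot\nu_i)(e_b\cdot\nu_i)=\delta_{ai}\,\nu_b\cdot\nu_a\le0 .
\]

It remains to treat a triangle with vertices $A,B,C\in\Sph^2$ and an obtuse angle at $C$. Put
\[
p=B\cdot C,\qquad q=A\cdot C,\qquad r=A\cdot B .
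\]
These numbers lie in $[0,1)$ by the diameter assumption. By the law of cosines, the angle at $C$ is obtuse exactly when $r<pq$. Consequently
\begin{equation}\label{eq:acute}
p-rq>0,\qquad q-rp>0,
\end{equation}
so the angles at $A$ and $B$ are acute. Let $n_C$ be the vector with $n_C\cdot A=n_C\cdot B=0$ and $n_C\cdot C=1$. Define
\[
O=rC+(pq-r)n_C,\qquad h=O\cdot n_C=r+(pq-r)|n_C|^2>0 .
\]
Since $h\neq0$, the triple $(e_1,e_2,e_3)=(A,B,O)$ is a basis. We have
\[
O\cdot A=rq,\qquad O\cdot B=rp,\qquad O\cdot C=pq .
\]
Thus each $e_a$ is a nonzero vector having nonnegative inner product with $A$, $B$ and $C$. This gives \eqref{eq:A1}.

The same identities show that $n_A=pA-O$ is orthogonal to $B$ and $C$, and that $n_B=qB-O$ is orthogonal to $A$ and $C$. So $n_A,n_B,n_C$ are normals to the three sides, and $O$ lies on all three altitudes. Since $n_A\cdot n_C=-h$, we get $n_A\cdot O=-(pq-r)h$, and likewise $n_B\cdot O=-(pq-r)h$.

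Now write $n_C=s_1A+s_2B+s_3O$. Pairing with $n_C$ gives $s_3h=|n_C|^2$. Pairing with $n_A$ gives
\[
s_1(p-rq)=-h+(pq-r)|n_C|^2=-r .
\]
Hence $s_1\le0$, and $s_2\le0$ by symmetry. In summary:
\[
\begin{array}{c|c|c}
\nu&(e^1\cdot\nu,\ e^2\cdot\nu,\ e^3\cdot\nu)&(e_1\cdot\nu,\ e_2\cdot\nu,\ e_3\cdot\nu)\\ \hline
n_A&(p,\ 0,\ -1)&(p-rq,\ 0,\ -(pq-r)h)\\
n_B&(0,\ q,\ -1)&(0,\ q-rp,\ -(pq-r)h)\\
n_C&(s_1,\ s_2,\ s_3)&(0,\ 0,\ h)
\end{array}
\]
In each row, an entry of the first triple times an entry of the second triple in a different position is nonpositive. This is \eqref{eq:A2}.
\end{proof}

\begin{remark}
The standard basis is adapted to every nonempty cone of the form
\[
\{x\in(0,\infty)^N:\ x_i>c_{ij}x_j\text{ for }i\ne j\},\qquad c_{ij}\ge0 .
\]
So Theorem \ref{thm:cone} also covers polytopes that are not simplices, and some obtuse simplices in every dimension.
\end{remark}

For $0<\beta<\pi$ define the model cone
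\[
\cC_\beta=\{(\rho\cos\phi,\rho\sin\phi):\ \rho>0,\ 0<\phi<\beta\}\times(0,\infty)^{n-1},\qquad T_\beta=\cC_\beta\cap\Sph^n .
\]
For $n=2$, $T_\beta$ is the birectangular triangle with third angle $\beta$. If $z_1,\dots,z_{n-1}$ are the last coordinates, the functions
\begin{equation}\label{eq:model}
\rho^{k\pi/\beta}\sin(k\pi\phi/\beta)\,z_1\cdots z_{n-1},\qquad k=1,2,\dots,
\end{equation}
are harmonic in $\cC_\beta$ and vanish on its boundary. The first is positive, so $\alpha_1(T_\beta)=\pi/\beta+n-1$.

\begin{lemma}\label{lem:contain}
Let $T$ be as in Lemma \ref{lem:adapted}, with smallest dihedral angle $\theta$. Then $\theta\le\pi/2$, and $T\subset T_\theta$ after an isometry. In particular $\diam(T)\le\pi/2$ and
\begin{equation}\label{eq:alpha1}
\alpha_1\ge\frac\pi\theta+n-1,
\end{equation}
with equality in \eqref{eq:alpha1} if and only if $T$ is isometric to $T_\theta$.
\end{lemma}

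\begin{proof}
For obtuse triangles, $\theta\le\pi/2$ follows from \eqref{eq:acute}. A triangle of diameter at most $\pi/2$ lies within distance $\pi/2$ of the vertex with angle $\theta$, which gives the inclusion.

For a non-obtuse simplex, number the facets so that $\theta=\theta_{12}$. For $k\ge3$ let $y$ be the orthogonal projection of $\nu_k$ onto the span of $\nu_1,\dots,\nu_{k-1}$. Write $y=y_+-y_-$, where $y_\pm$ are nonnegative combinations of disjoint subsets of these normals. Then
\[
|y_+|^2=y_+\cdot\nu_k+y_+\cdot y_-\le0 .
\]
Hence $\nu_k-y=\nu_k+y_-$ has positive inner product with every point of $\cC$. The $n-1$ vectors obtained in this way are orthogonal to each other and to $\nu_1,\nu_2$. This gives the inclusion.

Finally, $T_\theta$ lies in the orthant $T_{\pi/2}$, and the assertions about $\alpha_1$ follow from strict domain monotonicity of $\lambda_1$.
\end{proof}

\subsection{Behavior at the boundary}
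Let $\BB_R$ be the ball of radius $R$ about the origin. Let $d(x)=\min_i\nu_i\cdot x$, which is the distance from $x\in\cC$ to $\partial\cC$, and put
\[
S_\varepsilon=\{x\in\BB_1:\ \varepsilon\le d(x)\le2\varepsilon\}.
\]
The letter $M$ denotes constants independent of $\varepsilon$.

\begin{lemma}\label{lem:boundary}
The vector fields $Y=x$ and $Y=\nabla w$ satisfy
\begin{equation}\label{eq:boundary}
\lim_{\varepsilon\downarrow0}\ \varepsilon^{-2}\int_{S_\varepsilon}U^2|Y|\,dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
The half-ball $\BB_3\cap\{\nu_i\cdot x>0\}$ contains $\cC\cap\BB_3$. Compare $\pm U$ and $\pm V$ with the harmonic function in this half-ball that is zero on the flat part of the boundary and a large constant on the rest. This gives $|U|+|V|\le M\nu_i\cdot x$ on $\cC\cap\BB_2$ for each $i$, that is, $|U|+|V|\le Md$. Since $|S_\varepsilon|\le M\varepsilon$, the case $Y=x$ follows.

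Interior gradient estimates now give $|\nabla U|+|\nabla V|\le M$ on $\cC\cap\BB_1$, and there
\[
U^2|\nabla w|=|U\nabla V-V\nabla U|\le Md .
\]
Fix $\tau>0$, and let $\Sigma_\tau$ be the set where $\nu_i\cdot x<\tau$ for at least two indices $i$. No two normals are parallel, so $|S_\varepsilon\cap\Sigma_\tau|\le M\varepsilon\tau$ with $M$ independent of $\tau$.

A point of $\partial\cC\setminus\Sigma_\tau$ lies on just one facet, say the $i$th. Near it, $U$ and $V$ extend harmonically by odd reflection. Thus $U=(\nu_i\cdot x)\tilde U$ and $V=(\nu_i\cdot x)\tilde V$ with $\tilde U,\tilde V$ smooth, and
\[
U\nabla V-V\nabla U=(\nu_i\cdot x)^2(\tilde U\nabla\tilde V-\tilde V\nabla\tilde U).
\]
By compactness, $U^2|\nabla w|\le M_\tau\varepsilon^2$ on $S_\varepsilon\setminus\Sigma_\tau$ for small $\varepsilon$. Therefore
\[
\varepsilon^{-2}\int_{S_\varepsilon}U^2|\nabla w|\,dx\le M\tau+MM_\tau\varepsilon .
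\]
Let $\varepsilon\downarrow0$ and then $\tau\downarrow0$.
\end{proof}

\section{The Hessian of the positive harmonic function}\label{sec:hessian}

\begin{proposition}[Sign of the Hessian]\label{prop:sign}
If a basis satisfies \eqref{eq:A2}, then $W^a_b\le0$ in $\cC$ for all $a\ne b$.
\end{proposition}

Let $\omega_s$ be a standard Brownian motion in $\RR^N$ starting at $0$. We use the following theorem of DeBlassie \cite{DeB} and Ba\~nuelos--Smits \cite{BS}, which holds for the cone over any Lipschitz domain in $\Sph^n$. There is a constant $\kappa>0$ such that
\begin{equation}\label{eq:BS}
\lim_{t\to\infty}t^{\alpha_1/2}\,\mathbb P\bigl(x+\omega_s\in\cC\text{ for }0\le s\le t\bigr)=\kappa\,U(x)\qquad\text{for every }x\in\cC .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
\emph{Step 1: Replacing the facets by a potential.}
Choose a smooth convex function $\varphi:\RR\to[0,\infty)$ that vanishes exactly on $[0,\infty)$ and has $\varphi''$ compactly supported. For $k>0$ set
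\[
Q(x)=k\sum_i\varphi(\nu_i\cdot x),\qquad
\psi(t,x)=\mathbb E\exp\Bigl(-\int_0^tQ(x+\omega_s)\,ds\Bigr),\qquad x\in\RR^N .
\]
By \eqref{eq:A2}, $(\nabla^2Q)^a_b\le0$ for $a\ne b$. By the Feynman--Kac formula, $\psi_t=\frac12\Delta\psi-Q\psi$ and $\psi(0,\cdot)=1$.

Fix $t_0>0$. Every derivative of $Q$ of positive order is bounded. Differentiating under the expectation gives $|\nabla^j\psi|\le M_j\psi$ on $[0,t_0]\times\RR^N$. So for $F=-\log\psi$, the gradient $\nabla F$ and the Hessian $H=\nabla^2F$ are continuous and bounded on this set, and $H(0,\cdot)=0$. Differentiating the equation $F_t=\frac12\Delta F-\frac12|\nabla F|^2+Q$ twice, we obtain
\[
\mathcal PH=-H^2+\nabla^2Q,\qquad \mathcal P=\partial_t-\tfrac12\Delta+\nabla F\cdot\nabla .
\]
For $a\ne b$ it follows that
\begin{equation}\label{eq:riccati}
\mathcal PH^a_b\le-(H^a_a+H^b_b)H^a_b-\sum_{c\ne a,b}H^a_cH^c_b .
\end{equation}

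\emph{Step 2: The maximum principle.}
Let $M$ bound $|\nabla F|$ and all the entries $|H^a_b|$ on $[0,t_0]\times\RR^N$. For $\varepsilon>0$ put
\[
\gamma(t,x)=\varepsilon e^{\Lambda t}\sqrt{1+|x|^2},\qquad \Lambda=NM+M+N .
\]
Then $\mathcal P\gamma\ge(\Lambda-N/2-M)\gamma>NM\gamma$. We claim that $H^a_b<\gamma$ for all $a\ne b$.

Suppose not. Since $H$ is bounded and vanishes at $t=0$, there is a first time $t>0$ at which some off-diagonal entry $H^a_b$ equals $\gamma$ at some point $x$. At $(t,x)$ we have $\mathcal PH^a_b\ge\mathcal P\gamma>NM\gamma$.

On the other hand, all off-diagonal entries are at most $\gamma$ at $(t,x)$. A term $-H^a_cH^c_b$ in \eqref{eq:riccati} can be positive only if one of its two factors lies in $(0,\gamma]$, so it is at most $M\gamma$. Hence \eqref{eq:riccati} gives
\[
\mathcal PH^a_b\le2M\gamma+(N-2)M\gamma=NM\gamma,
\]
a contradiction. Since $\varepsilon$ and $t_0$ are arbitrary, $H^a_b\le0$ everywhere.

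\emph{Step 3: Passing to the limit.}
Step 2 says that the mixed derivative of $\log\psi$ in the directions $e^a$ and $e_b$ is nonnegative. Integrating over a parallelogram, we get for $s\ge0$
\begin{equation}\label{eq:four}
\psi(t,x+se^a+se_b)\,\psi(t,x)\ \ge\ \psi(t,x+se^a)\,\psi(t,x+se_b).
\end{equation}
As $k\to\infty$, $\psi(t,x)$ tends to the probability that $x+\omega$ stays in $\overline{\cC}$ up to time $t$. This equals the probability in \eqref{eq:BS}, because the minimum of $\nu_i\cdot\omega$ over $[0,t]$ has a continuous distribution.

Take $x\in\cC$ and $s$ small. In \eqref{eq:four} let $k\to\infty$, multiply by $t^{\alpha_1}$, and let $t\to\infty$. By \eqref{eq:BS},
\[
U(x+se^a+se_b)\,U(x)\ \ge\ U(x+se^a)\,U(x+se_b).
\]
Taking logarithms, dividing by $s^2$ and letting $s\downarrow0$ gives $W^a_b(x)\le0$.
\end{proof}

\section{A sharp lower bound for the gap}\label{sec:gap}

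\subsection{Comparison with the position vector}
Let
\[
Lf=U^{-2}\dv(U^2\nabla f)=\Delta f+2\nabla\log U\cdot\nabla f,
\]
acting on vector fields componentwise. Since $U$ and $V$ are harmonic, $Lw=0$. Differentiating this equation gives the first identity below. Differentiating Euler's relation $x\cdot\nabla\log U=\alpha_1$ gives $Wx=\nabla\log U$, which yields the second:
\begin{equation}\label{eq:system}
L(\nabla w)=2W\nabla w,\qquad Lx=2Wx .
\end{equation}
We now show that $x$ has the lowest degree among the solutions of this system that satisfy \eqref{eq:boundary}.

\begin{proposition}\label{prop:degree}
Fix a basis adapted to $\cC$. Let $Y\not\equiv0$ be a smooth vector field on $\cC$, homogeneous of degree $\sigma$, which satisfies $LY=2WY$ and \eqref{eq:boundary}. Then $\sigma\ge1$. If $\sigma=1$, each component $Y^a$ vanishes either identically or nowhere in $\cC$.
\end{proposition}

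\begin{proof}
Put
\[
Z=\sum_a|Y^a|e_a,\qquad f=x\cdot Z=\sum_ax_a|Y^a| .
\]
Both are locally Lipschitz in $\cC$. By \eqref{eq:A1}, $f\ge0$ and $f\not\equiv0$. Kato's inequality and Proposition \ref{prop:sign} give, in the sense of distributions,
\[
L|Y^a|\ \ge\ \sgn(Y^a)\,LY^a=2\sum_bW^a_b\,\sgn(Y^a)\,Y^b\ \ge\ 2\sum_bW^a_b|Y^b|=2(WZ)^a .
\]
Thus
\[
\mu_a=\dv(U^2\nabla|Y^a|)-2U^2(WZ)^a
\]
is a nonnegative measure on $\cC$. By \eqref{eq:A1}, so is $\mu=\sum_ax_a\mu_a$.

Consider the flux
\[
J=U^2\sum_a\bigl(x_a\nabla|Y^a|-|Y^a|\nabla x_a\bigr)=U^2(\nabla f-2Z).
\]
By \eqref{eq:system}, $Lx_a=2e_a\cdot Wx$. Since $W$ is symmetric,
\begin{equation}\label{eq:div}
\dv J=\mu+2U^2(x\cdot WZ-Z\cdot Wx)=\mu .
\end{equation}
The functions $|Y^a|$ and $x_a$ are homogeneous of degrees $\sigma$ and $1$, so almost everywhere
\begin{equation}\label{eq:radial}
x\cdot J=(\sigma-1)U^2f .
\end{equation}

We integrate \eqref{eq:div} with two cutoffs. Let $\zeta$ be a smooth radially nonincreasing function on $\RR^N$ that is constant near $0$, positive in $\BB_1$, and zero outside $\BB_1$. Let $\eta:\RR\to[0,1]$ be smooth, with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Set $\chi_\varepsilon=\prod_i\eta(\nu_i\cdot x/\varepsilon)$. Then $\zeta\chi_\varepsilon$ has compact support in $\cC$, and \eqref{eq:div} and \eqref{eq:radial} give
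\begin{equation}\label{eq:green}
0\le\int\zeta\chi_\varepsilon\,d\mu=(\sigma-1)\int\chi_\varepsilon\frac{|\nabla\zeta|}{|x|}\,U^2f\,dx+E_\varepsilon ,
\end{equation}
where
\[
E_\varepsilon=-\int\zeta J\cdot\nabla\chi_\varepsilon\,dx
=\int\Bigl(f\dv(\zeta U^2\nabla\chi_\varepsilon)+2\zeta U^2Z\cdot\nabla\chi_\varepsilon\Bigr)dx .
\]
The last integrand vanishes outside $S_\varepsilon$. On $S_\varepsilon$ we have
\[
f+|Z|\le M|Y|,\qquad|\nabla\chi_\varepsilon|\le\frac M\varepsilon,\qquad|\Delta\chi_\varepsilon|\le\frac M{\varepsilon^2},\qquad|\nabla U|\le\frac{NU}{\varepsilon}.
\]
The last bound is the gradient estimate for positive harmonic functions. Hence, by \eqref{eq:boundary},
\[
|E_\varepsilon|\le M\varepsilon^{-2}\int_{S_\varepsilon}U^2|Y|\,dx\longrightarrow0 .
\]
The integral multiplying $\sigma-1$ in \eqref{eq:green} has a positive lower limit, because $f$ is homogeneous, nonnegative and not identically zero. Therefore $\sigma\ge1$.

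Suppose that $\sigma=1$. Then \eqref{eq:green} and Fatou's lemma give $\mu=0$ in $\cC\cap\BB_1$, so every $\mu_a$ vanishes there. Thus $L|Y^a|=2(WZ)^a$. The right side is locally Lipschitz, so $|Y^a|$ is of class $C^2$. By Proposition \ref{prop:sign},
\[
L|Y^a|\le2W^a_a|Y^a| .
\]
The strong maximum principle shows that $|Y^a|$ is either identically zero or positive in $\cC\cap\BB_1$. By homogeneity the same holds in $\cC$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cone}}

\subsubsection{The lower bound}
The function $w$ changes sign, so $\nabla w\not\equiv0$. This field is homogeneous of degree $\alpha_2-\alpha_1-1$. By \eqref{eq:system} and Lemma \ref{lem:boundary}, Proposition \ref{prop:degree} applies to it and gives $\alpha_2-\alpha_1\ge2$.

\subsubsection{Rigidity}
Assume $\alpha_2-\alpha_1=2$. For each real $c$, the field $\nabla w-cx$ is either zero or satisfies the hypotheses of Proposition \ref{prop:degree} with $\sigma=1$. Given $a$, choose a point of $\cC$ where $x^a\ne0$, and choose $c_a$ so that $(\nabla w)^a-c_ax^a$ vanishes there. It then vanishes identically. Hence $\nabla w=Sx$ for a constant matrix $S$.

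The matrix $S=\nabla^2w$ is symmetric, and $w=\frac12x\cdot Sx$ by homogeneity. Since $w$ changes sign, $S$ is not a multiple of the identity. The equation $Lw=0$ becomes
\[
(\tr S)\,U+2\,Sx\cdot\nabla U=0 .
\]
In the relative interior of the $i$th facet we have $U=0$, and $\nabla U$ is a positive multiple of $\nu_i$ by Hopf's lemma. So $S\nu_i\cdot x=0$ on an open subset of $\nu_i^\perp$, and $\nu_i$ is an eigenvector of $S$. Let $E$ be one eigenspace of $S$. Every $\nu_i$ lies in $E$ or in $E^\perp\neq\{0\}$. Thus $\cC$ is the product of a cone in $E$ and a cone in $E^\perp$.

Conversely, let $\cC=\cC'\times\cC''\subset\RR^{N'}\times\RR^{N''}$. By \eqref{eq:A1}, neither factor is the whole space. Then $U=U'(x')U''(x'')$, where $U'$ and $U''$ are the positive homogeneous harmonic functions of the factors, of degrees $\alpha'$ and $\alpha''$. (For a half-line this function is linear.) We have $\Delta(|x'|^2U)=2(N'+2\alpha')U$, and similarly for $x''$. Hence
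\[
\Bigl(\frac{|x'|^2}{N'+2\alpha'}-\frac{|x''|^2}{N''+2\alpha''}\Bigr)U
\]
is harmonic, vanishes on $\partial\cC$, and has degree $\alpha_1+2$. So $\alpha_2\le\alpha_1+2$, and equality holds. \qed

\subsection{Proof of Theorems \ref{thm:triangle} and \ref{thm:simplex}}
By Lemma \ref{lem:adapted} and Theorem \ref{thm:cone},
\begin{align*}
\Gamma(T)&\ge(\alpha_1+2)(\alpha_1+n+1)-\alpha_1(\alpha_1+n-1)\\
&=4\alpha_1+2n+2=4+2\sqrt{(n-1)^2+4\lambda_1}.
\end{align*}
By Lemma \ref{lem:contain},
\[
4\alpha_1+2n+2\ge\frac{4\pi}\theta+6n-2\ge6(n+1).
\]
This proves \eqref{eq:triangle} and \eqref{eq:simplex}.

The first inequality is an equality exactly when $\cC$ is an orthogonal product, that is, when the normals fall into two nonempty mutually orthogonal families. For a triangle this means that one side is perpendicular to the other two.

The second inequality is an equality exactly when $T$ is isometric to $T_\theta$. For triangles this again means that $T$ is birectangular. Indeed, the third angle of a birectangular triangle equals the length of the opposite side, so it is the smallest angle when $\diam(T)\le\pi/2$.

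Finally, if $\Gamma(T)=6(n+1)$, then $\theta=\pi/2$ and $T$ is isometric to the orthant $T_{\pi/2}$. For the orthant all three inequalities are equalities. \qed

\subsection{Sharpness of the hypotheses}\label{sec:sharp}
Let $\pi/2<\beta<\pi$. The simplex $T_\beta$ has diameter $\beta$. One of its dihedral angles is $\beta$ and the others are right angles. Taking $k=1,2$ in \eqref{eq:model} gives
\[
\alpha_1=\frac\pi\beta+n-1<n+1,\qquad\alpha_2-\alpha_1\le\frac\pi\beta<2 .
\]
Hence $\Gamma(T_\beta)<4\alpha_1+2n+2<6(n+1)$. So both theorems fail if the bound $\pi/2$ on the diameter, or on the dihedral angles, is increased by any amount.

\section{Regular simplices of diameter close to $\pi/2$}\label{sec:near}
In this section we prove Corollary \ref{cor:near}. A simplex with vertices $v_1,\dots,v_N\in\Sph^n$ is determined up to isometry by $g=(g_{ij})_{i<j}$, where $g_{ij}=v_i\cdot v_j$. The orthant corresponds to $g=0$. If the diameter is at most $D$, then $g_{ij}\ge\cos D$.

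Let $R_D$ be the regular simplex with all $g_{ij}=\cos D\ge0$. The inverse of its Gram matrix has nonpositive off-diagonal entries, so $R_D$ is non-obtuse. Nonnegative combinations $x,y$ of its vertices satisfy $x\cdot y\ge|x||y|\cos D$, so its diameter is $D$.

The next lemma shows in particular that the local minimality proved in \cite{SWZ} holds in every dimension, among all simplices of diameter at most $\pi/2$.

\begin{lemma}[Local monotonicity]\label{lem:local}
There is $\varepsilon_0>0$ such that $\Gamma$ is strictly increasing in each variable $g_{ij}$ on the cube $\max|g_{ij}|<\varepsilon_0$.
\end{lemma}

\begin{proof}
Let $G$ be the Gram matrix of the vertices. The map $x\mapsto G^{1/2}x/|G^{1/2}x|$ takes the standard orthant to a copy of the simplex, and the pulled-back metric depends analytically on $g$. For small $g$, the same is true of $\lambda_1$ and of the total spectral projection for the eigenvalues that split from $\lambda_2$ of the orthant \cite[Chapter VII]{KatoBook}. Hence $\Gamma$ is the smallest eigenvalue of a symmetric matrix $\mathcal M(g)$ that is smooth near $0$, with $\mathcal M(0)=6(n+1)I$.

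If $g_{ij}=s>0$ and all other entries of $g$ vanish, the simplex is $T_{\arccos s}$. Theorem \ref{thm:simplex} then gives
\[
\mathcal M(g)\ge\Bigl(\frac{4\pi}{\arccos s}+6n-2\Bigr)I=\Bigl(6(n+1)+\frac{16}\pi s+O(s^2)\Bigr)I .
\]
So $\partial\mathcal M/\partial g_{ij}\ge\frac{16}\pi I$ at $g=0$. These derivatives remain positive definite on a small cube, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:near}]
Let $T$ have diameter at most $D$ and be a non-obtuse simplex, or any triangle if $n=2$. Suppose that $\Gamma(T)\le\Gamma(R_D)$. By \eqref{eq:triangle} and \eqref{eq:simplex},
\[
\frac{4\pi}\theta+6n-2\le\Gamma(R_D)\longrightarrow6(n+1)\qquad\text{as }D\uparrow\pi/2 .
\]
Thus $\theta\to\pi/2$, uniformly over all such $T$. If $T$ is non-obtuse, all its dihedral angles lie in $[\theta,\pi/2]$. If $T$ is a triangle $ABC$ with an obtuse angle at $C$, the other two angles lie in $[\theta,\pi/2)$, and the dual law of cosines gives
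\[
0>\cos\angle C=-\cos\angle A\cos\angle B+\sin\angle A\sin\angle B\cos|AB|\ge-\cos^2\theta .
\]
In both cases the Gram matrix of the normals tends to the identity, and therefore $g\to0$.

So there is $D_n<\pi/2$ such that, for $D_n\le D\le\pi/2$, both $T$ and $R_D$ lie in the cube of Lemma \ref{lem:local}. Since $g_{ij}\ge\cos D$ for all $i<j$ and $\Gamma(T)\le\Gamma(R_D)$, the lemma forces $g_{ij}=\cos D$ for all $i<j$. Hence $T$ is isometric to $R_D$.
\end{proof}

\end{document}
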